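\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\sC{\mathsf{C}}
\def\sB{\mathsf{B}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Algebraic structures on polytopes and their iterated cosmohedra}
\author{Claude}
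\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Forcey and M. Ronco described the faces of graph associahedra as a free object for a substitution operation, with the boundary map as a derivation. We extend this description to every family of polytopes closed under taking factors of faces. For generalized permutahedra it requires binary operations and three relations.

Resolving the relations produces a new family of cells of the same kind, which contains the cosmohedra of the original polytopes, so the construction can be repeated. Our main theorem says that if the original polytopes are simple, or if their faces are affine products, then the cells obtained at every level are convex polytopes. In particular, all iterated graph cosmohedra are polytopal. The hypothesis can be omitted in dimension at most three, and in no higher dimension.
\end{abstract}
\maketitle

\section*{Introduction}

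A face of an associahedron is a product of smaller associahedra, and this makes the cellular chains of associahedra a free non-symmetric operad. In \cite{FR}, S. Forcey and M. Ronco extended this fact to the graph associahedra of M. Carr and S. Devadoss \cite{CD}. Their main theorem presents the space spanned by all tubings as the free object on the connected graphs, for binary operations $\circ_{\G,t}$ subject to two relations. The boundary map is a derivation for these operations.

V. Dotsenko, A. Keilthy and D. Lyskov \cite{DKL} removed the order on the nodes and developed Koszul duality for the resulting structure. B. Coron \cite{Co} treated building sets of geometric lattices. In these works the faces are nested sets, so the polytopes involved are simple. For operads of a similar type, the relations among the relations are also governed by polytopes (see \cite{BMO}, \cite{KW} and \cite{LA}).

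A second line of work starts from a polytope whose faces are products, and blows up all its faces in a way that respects the products.
\begin{enumerate}
\item The permutohedron gives M. Kapranov's permutoassociahedron \cite{Ka}, realized by V. Reiner and G. Ziegler \cite{RZ} and extended to root systems by G. Gaiffi \cite{Ga}.
\item The associahedron gives the cosmohedron of \cite{AFV}, whose face lattice was established in \cite{AAFV}.
\item Graph associahedra and acyclonestohedra give the graph cosmohedra of R. Glew and T. {\L}ukowski \cite{GL} and the acyclonesto-cosmohedra of S. Forcey, R. Glew and H. Kim \cite{FGK}. Related fans are studied in \cite{FL}.
\end{enumerate}
In \cite[Section 4.1]{FGK} it is suggested that the construction may be iterated, and the polytopality of the iterates is left open.

We join the two lines. For a family $\cP$ of polytopes closed under taking factors of faces, simple or not, we prove the following.
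\begin{enumerate}[(a)]
\item The cellular chains form a free object, with one generator for each polytope, one operation for each facet and one relation for each ridge. The boundary map is a derivation (Theorem \ref{th:free}).
\item The operad of these operations is Koszul. Its minimal model, and the free algebra over that model, are the cellular chains of a new family of cells $\cD\cP$. This family contains a cosmohedron $\sC(P)$ for each $P$ in $\cP$ (Theorem \ref{th:homotopy}). Statements (a) and (b) apply in turn to $\cD\cP$, $\cD^2\cP$, and so on.
\item If the members of $\cP$ are simple, or if their faces are affine products, then for every $k$ all members of $\cD^k\cP$ are convex polytopes (Theorem \ref{th:tower}). This covers graph associahedra, acyclonestohedra and all generalized permutahedra. It also covers every convex polytope, with its faces factored affinely.
\item Statement (c) holds without hypothesis in dimension at most three. Without hypothesis it fails in each dimension $d\geq4$, already for $k=1$ (Proposition \ref{prop:three} and Theorem \ref{th:counter}).
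\end{enumerate}

Statement (a) is elementary once the setting is fixed, and for simple polytopes the Koszul property in (b) is an instance of the principle of \cite{KW}. The main results are (c) and (d). No formal definition of the iterates is given in \cite{FGK}. We take them to be $\sC(\sC(P))$, $\sC(\sC(\sC(P)))$, and so on, and in this sense (c) answers the question.

The difficulty in (c) is the passage from one level to the next. Cosmohedra are not simple, and the faces of the usual realization are products only combinatorially \cite{AAFV}. We isolate a condition on the normal cones which passes from each level to the next. It is a local analogue of the perfectly centred polytopes of M. Broadie \cite{Br}.

In the first section we define families and give examples. Section 2 constructs the family $\cD\cP$, and section 3 contains the algebraic results. In section 4 we realize all the levels by convex polytopes. Finally, section 5 shows that a hypothesis is needed from dimension four on.

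\section{Preliminaries on families of cells}

\subsection{Cells}

Modules are taken over a commutative ring $\K$, and faces are non-empty.

A \emph{cell} of dimension $d$ is a finite poset with a greatest element, whose other elements are the faces of a PL regular cell decomposition of the $(d-1)$-sphere. The face poset of a convex polytope is a cell, and such cells are called \emph{polytopal}. We use the following standard facts (see \cite[Section 4.7]{OM}).
\begin{enumerate}
\item Products and lower intervals of cells are cells.
\item The poset opposite to the face poset of a PL regular decomposition of a sphere is again the face poset of such a decomposition.
\item Adjoin a least element to a cell. Then every interval of length two has exactly two middle elements. Any two maximal chains of an interval are connected by \emph{flips}, that is, by changing one element at a time.
\end{enumerate}

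The cellular chain complex of a cell $L$ is $\Ch(L)=\bigoplus_{F\in L}\ori(F)$, where the orientation module $\ori(F)$ is free of rank one, in degree $\dim F$. An isomorphism from a product $\prod L_i$ onto a lower interval of $L$ induces a chain map $\bigotimes\Ch(L_i)\to\Ch(L)$. It is the unique chain map which preserves the augmentation and sends each product of faces isomorphically onto the corresponding face. By uniqueness, these maps are compatible with composition. They fix all the signs below.

\subsection{Families}

\begin{definition}\label{def:family}
A \emph{family} is a groupoid $\cP$ with the following data, natural with respect to isomorphisms.
\begin{enumerate}[(a)]
\item Each member $P$ has a cell $L(P)$, whose greatest element is also denoted by $P$.
\item Each face $F\in L(P)$ has finitely many \emph{factors} $F_i$, which are members of $\cP$, and an isomorphism $\varphi_F:\prod_iL(F_i)\to L(P)_{\leq F}$. The face $P$ has the single factor $P$, and $\varphi_P$ is the identity. For $G\leq F$ we write $G=\varphi_F((G|_i)_i)$.
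\item For $G\leq F$, the factors of $G$ are identified with the factors of all the $G|_i$ taken together, so that $\varphi_G=\varphi_F\circ\prod_i\varphi_{G|_i}$. These identifications are associative for three nested faces, and trivial when $G=F$ or $F=P$.
\end{enumerate}
A member $P$ is \emph{affine} if it has a convex realization in which every $\varphi_F$ is induced by an affine isomorphism from a product of realizations of the $F_i$ onto $F$.
\end{definition}

In the first two examples the groupoid is discrete and the identifications are equalities.

\begin{example}\label{ex:families}
$(1)$ The connected graphs $\G$ with nodes in $\mathbb Z$ form a family, in which $L(\G)$ is the poset of tubings. A tubing $T$ has one factor for each tube $t\in T$, namely the reconnected complement in $\G_t$ of the tubes of $T$ strictly contained in $t$ (see \cite{CD} and \cite{FR}). Restriction and contraction likewise make families out of the nestohedra \cite{Po} and the acyclonestohedra \cite{MPP} of connected building sets. All these polytopes are simple.

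$(2)$ Let $V\subset\mathbb Z$ be finite. A generalized permutahedron $P\subset\R^V$ is \emph{connected} if its dimension is $|V|-1$. Each face of $P$ is, in a unique way, the product of connected generalized permutahedra on the blocks of a partition of $V$ (see \cite{AA}). So the connected generalized permutahedra form a family. Its members are affine, and in general not simple.

$(3)$ Take all convex polytopes with affine isomorphisms. Factor each proper face into its affinely indecomposable factors of positive dimension; they correspond to the connected components of the matroid of its facet normals. All members of this family are affine.

$(4)$ Take all convex polytopes with combinatorial isomorphisms, and factor each proper face into its combinatorially indecomposable factors of positive dimension. This is well defined and satisfies (c), because any two product decompositions of a connected poset have a common refinement \cite{Ha}.
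\end{example}

\section{Substitution on matryoshkas}

\subsection{Basic definitions}

We fix a family $\cP$. The name of the following objects is taken from \cite{AAFV}.

\begin{definition}
A \emph{matryoshka} on $P$ is either the symbol $1_P$, or a list $m=(F;(m_i))$, where $F$ is a proper face of $P$ and $m_i$ is a matryoshka on the factor $F_i$. Its \emph{support} is the face given by $\supp 1_P=P$ and $\supp m=\varphi_F((\supp m_i)_i)$.
\end{definition}

We view matryoshkas as rooted trees. The tree $1_P$ is a single leaf labelled $P$. The tree $(F;(m_i))$ has a root node labelled $(P,F)$, to which the $m_i$ are attached. Thus every node has a label $(Q,R)$, with $R$ a proper face of $Q$, and has one child for each factor of $R$. Leaves do not count as nodes. We write $|m|$ for the number of nodes, and call $m$ a \emph{corolla} if $|m|=1$.

A \emph{truncation} of $m$ is a set of nodes closed under passing to ancestors. It is itself a matryoshka, the empty set giving $1_P$. Let $V(m)\subseteq L(P)$ be the set of supports of the truncations of $m$. Then
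\[
V(1_P)=\{P\},\qquad V(F;(m_i))=\{P\}\cup\varphi_F\Bigl(\prod_iV(m_i)\Bigr).
\]
By induction, distinct truncations of $m$ have distinct supports, and $V(m)$ determines $m$.

\begin{definition}
The \emph{cosmohedron} $\sC(P)$ is the set of matryoshkas on $P$, ordered by $m\leq m'$ if $V(m)\supseteq V(m')$. For a proper face $F$, we denote by $\sB(F,P)$ the subposet of matryoshkas with support $F$.
\end{definition}

There are two elementary moves. A \emph{contraction} merges a node $(Q,G)$ with a child node $(G_j,R)$. The new node is $(Q,G')$, where $G'\leq G$ has $G'|_j=R$ and $G'|_i=G_i$ for $i\neq j$. A \emph{deletion} replaces a node $(Q,R)$ without child nodes, together with its leaves, by a leaf $Q$. Contractions preserve the support, and deletions strictly enlarge it.

\begin{proposition}\label{prop:cell}
The poset $\sC(P)$ is a cell, in which $m$ has dimension $\dim P-|m|$. The elements covering $m$ are those obtained from it by one elementary move.
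\end{proposition}

\begin{proof}
Write $\Delta(X)$ for the order complex of a poset $X$. Put $\sigma(m)=\Delta(V(m))$ and, for $m=(F;(m_i))$, put $\tau(m)=\Delta(V(m)\setminus\{P\})$. The order complex of a product is canonically PL homeomorphic to the product of the order complexes. So $\tau(m)\cong\prod\sigma(m_i)$, and $\sigma(m)$ is the cone over $\tau(m)$. They are PL balls, of dimensions $|m|-1$ and $|m|$.

We claim that these balls form a regular decomposition $\Sigma(P)$ of $\Delta(L(P))$, whose boundary consists of the $\tau(m)$. By induction on the dimension, each proper face $F$ carries the product decomposition $\prod\Sigma(F_i)$. Its interior balls are the $\tau(m)$ such that the root of $m$ is $(P,F)$. By Definition \ref{def:family}(c), this decomposition restricts on a face $G\leq F$ to the decomposition of $G$. So the decompositions glue to one of the boundary sphere, and $\Sigma(P)$ is the cone over it.

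Inclusion of these balls is inclusion of their vertex sets. Hence $\sC(P)\setminus\{1_P\}$ is opposite to the face poset of the PL sphere $\partial\Sigma(P)$. This proves the first assertion.

A corolla is covered only by $1_P$, which is its deletion. For the other $m$, a facet of $\tau(m)=\prod\sigma(m_i)$ is obtained by replacing one $\sigma(m_i)$ by one of its facets. This facet is either $\sigma(m_i')$ with $m_i'$ covering $m_i$, or $\tau(m_i)$. By induction, the first case is a move inside $m_i$. The second case is the contraction of the root of $m$ with the root of $m_i$.
\end{proof}

In particular, the order of $\sB(F,P)$ is generated by contractions, and its greatest element is a corolla.

\begin{example}
For a graph $\G$, the leaves of $m$ are the tubes of $T=\supp m$, and each node is determined by the set of leaves descending from it. So $m$ is a tubing $T$ with a bracketing of the tree of $T$. Thus $\sC(\G)$ is the graph cosmohedron of \cite{GL}, and $\sB(T,\G)$ is an operahedron \cite{LA}. Paths give cosmohedra and complete graphs give permutoassociahedra. For acyclonestohedra we get the nested nestings of \cite{FGK}.
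\end{example}

\subsection{The derived family}

Let $m\in\sC(P)$. We may substitute a tree $b_\nu\in\sB(R,Q)$ for each node $\nu=(Q,R)$ of $m$, and a tree $m_\ell\in\sC(Q)$ for each leaf $\ell$ labelled $Q$. The result is a matryoshka $\varphi_m((b_\nu),(m_\ell))$ on $P$.

\begin{lemma}\label{lem:product}
The map $\varphi_m$ is an isomorphism from the product of these posets onto $\sC(P)_{\leq m}$.
\end{lemma}

\begin{proof}
Let $s=\varphi_m((b_\nu),(m_\ell))$. For a truncation $t$ of $m$, the union of the $b_\nu$ with $\nu\in t$ is a truncation of $s$ with the same support as $t$. It is therefore determined by $s$ and $t$. These unions determine all the $b_\nu$ and $m_\ell$, so $\varphi_m$ is injective.

The elements covered by $s$ are obtained by splitting a node into two, or by expanding a leaf into a corolla. Each such change takes place in exactly one $b_\nu$ or $m_\ell$. So $\varphi_m$ maps the elements covered by $((b_\nu),(m_\ell))$ onto those covered by $s$. It also maps the greatest element to $m$, and the result follows.
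\end{proof}

In this situation we call the set of nodes of $b_\nu$ the \emph{cluster} of $\nu$ in $s$. The truncations of $m$ correspond to those truncations of $s$ which are unions of clusters.

Take for $m$ the corolla with support $F$, and fix minimal elements at its leaves. We see that $\sB(F,P)$ is isomorphic to a face of $\sC(P)$. It is a cell, in which $b$ has dimension $\codim F-|b|$. As substitution of trees is associative, we may make the following definition.

\begin{definition}
The \emph{derived family} $\cD\cP$ has the members $\sC(P)$ and $\sB(F,P)$, for $P\in\cP$ and $F<P$, with the isomorphisms induced from $\cP$. A face $m$ of $\sC(P)$ has a factor $\sB(R,Q)$ for each node $(Q,R)$, and a factor $\sC(Q)$ for each leaf $Q$. A face of $\sB(F,P)$ has only the factors given by its nodes. The maps $\varphi$ are given by substitution.

The \emph{iterated cosmohedra} of $P$ are the members $\sC^k(P)=\sC(\sC^{k-1}(P))$ of $\cD^k\cP$.
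\end{definition}

\section{Algebraic description of a family}

\subsection{Operations and relations}

For a functor $A$ from $\cP$ to graded modules and a face $F$, put $A(F)=\bigotimes_iA(F_i)$. Suppose we are given natural maps $\gamma_H:A(H)\to A(P)$ of degree $0$, for the facets $H$ of all members $P$. A facet $G$ of a face $F$ differs from $F$ in a single factor. Applying $\gamma$ in that factor gives a map $\gamma_{G,F}:A(G)\to A(F)$.

\begin{definition}
We call $A$ a \emph{$\cP$-algebra} if $\gamma_H\gamma_{R,H}=\gamma_{H'}\gamma_{R,H'}$ whenever $R$ is a ridge of a member and $H,H'$ are the two facets containing it.
\end{definition}

\begin{theorem}\label{th:free}
Let $\cP$ be a family.
\begin{enumerate}
\item The operations of a $\cP$-algebra extend uniquely to maps $\gamma_F:A(F)\to A(P)$ for all faces $F$, such that $\gamma_P$ is the identity and $\gamma_G=\gamma_F\circ\bigotimes_i\gamma_{G|_i}$ for $G\leq F$.
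\item The complexes $\Ch(P)$, with the operations induced by the $\varphi_H$, form the free $\cP$-algebra on the modules $\ori(P)$.
\item Let $e_P$ generate $\ori(P)$. The boundary map is the unique derivation such that $\partial e_P=\sum_H\pm\gamma_H(\bigotimes_ie_{H_i})$, where $H$ runs over the facets of $P$ and the signs are the incidence numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an interval of length two, with bottom $R$, top $F$ and middle elements $G,G'$. We have $\gamma_{G,F}\gamma_{R,G}=\gamma_{G',F}\gamma_{R,G'}$. If $R$ differs from $F$ in one factor, this is a ridge relation in that factor. Otherwise the two operations act on different tensor factors, and so commute. Since maximal chains are connected by flips, the composite along a maximal chain from $F$ to $P$ does not depend on the chain. It defines $\gamma_F$, and (1) follows by choosing a chain from $G$ to $P$ through $F$.

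For any functor $E$, put $\mathbb F E(P)=\bigoplus_{F\in L(P)}E(F)$. Definition \ref{def:family} identifies $\bigotimes_i\mathbb FE(F_i)$ with $\bigoplus_{G\leq F}E(G)$, and the inclusions of these sums make $\mathbb FE$ a $\cP$-algebra. A natural map $f$ from $E$ to a $\cP$-algebra can only be extended to the summand $E(F)$ as $\gamma_F\circ\bigotimes_i f$. By (1), this extension is a morphism. So $\mathbb FE$ is free on $E$.

For $E(P)=\ori(P)$, the maps $\varphi_F$ identify $E(F)$ with $\ori(F)$, compatibly with composition. This gives (2). The operations on $\Ch$ are chain maps, so $\partial$ is a derivation. It is determined by its values on the generators, which gives (3).
\end{proof}

\subsection{Generalized permutahedra and graph associahedra}

Let $P\subset\R^V$ be a connected generalized permutahedron. The face maximizing $\sum_{v\in S}x_v$ is a product $P|_S\times P/S$, with factors in $\R^S$ and $\R^{V\setminus S}$. The facets are the faces of this form with $\emptyset\neq S\subsetneq V$ and both factors connected. So all the operations are binary. We write them $a\circ b$, with $a$ on $P|_S$ and $b$ on $P/S$. Let $\sigma_S$ be the shuffle which lists first $S$ and then $V\setminus S$, both in increasing order.

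\begin{corollary}\label{cor:gp}
The module spanned by the faces of all connected generalized permutahedra is free on the elements $e_P$, for the operations $\circ$, subject to one relation for each ridge. If $S$ and $S'$ define the two facets containing the ridge, the relation is
\begin{align*}
(a\circ b)\circ c&=a\circ(b\circ c)&&\text{when $S$ and $S'$ are nested,}\\
a\circ(b\circ c)&=(-1)^{|a||b|}\,b\circ(a\circ c)&&\text{when $S\cap S'=\emptyset$,}\\
(a\circ b)\circ c&=(-1)^{|b||c|}\,(a\circ c)\circ b&&\text{when $S\cup S'=V$,}
\end{align*}
where $a,b,c$ lie on the three factors of the ridge. The boundary map is the derivation given by
\[
\partial e_P=\sum_S(-1)^{|S|}\sgn(\sigma_S)\;e_{P|_S}\circ e_{P/S}.
\]
\end{corollary}

\begin{proof}
A ridge has three blocks. The sets $S$ and $S'$ are unions of blocks, neither equal nor complementary. Naming the blocks $X,Y,Z$ suitably, $\{S,S'\}$ is $\{X,X\cup Y\}$, $\{X,Y\}$ or $\{X\cup Y,X\cup Z\}$. With $a,b,c$ on $X,Y,Z$, the ridge relation takes the three forms stated.

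Let $\mathbf 1_S$ be the indicator vector of $S$, and put $S^c=V\setminus S$. Orient $P$ by the multivector $o_V$ such that $\mathbf 1_V\wedge o_V$ is the standard orientation of $\R^V$. The outer normal of the facet $S$ is $\mathbf 1_S$ modulo $\mathbf 1_V$, and
\[
\mathbf 1_V\wedge\mathbf 1_S\wedge o_S\wedge o_{S^c}
=(-1)^{|S|}(\mathbf 1_S\wedge o_S)\wedge(\mathbf 1_{S^c}\wedge o_{S^c}).
\]
So the incidence number is $(-1)^{|S|}\sgn(\sigma_S)$.
\end{proof}

\begin{remark}
The graph associahedron of a connected graph $\G$ is the negative of the Minkowski sum of the simplices of its tubes \cite{Po}. The sets $S$ are the proper tubes, and $P/S$ has the normal fan of the associahedron of the reconnected complement. Two compatible proper tubes never cover $V$, so the third relation does not occur. Thus Theorem \ref{th:free}, applied to Example \ref{ex:families}(1), gives the presentation of \cite{FR}. Our signs come from orientations. They differ from those in the arXiv version of \cite{FR}, where only inversions along edges are counted.
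\end{remark}

\subsection{Relations up to homotopy}

An \emph{operad over $\cP$} is a natural collection of complexes $E(F,P)$, for $F\in L(P)$, with $E(P,P)=\K$ and with associative and unital compositions
\[
E(G,P)\otimes\bigotimes_iE(F|_i,G_i)\longrightarrow E(F,P),\qquad F\leq G.
\]
An algebra over it has associative and unital actions $E(F,P)\otimes A(F)\to A(P)$. For graphs these are operads for the operadic category of \cite{FR}, in the sense of \cite{BM}. By Theorem \ref{th:free}(1), the $\cP$-algebras are the algebras over the operad $\cS$ with $\cS(F,P)=\K$ for all $F$. We grade $\cS$ by codimension.

\begin{theorem}\label{th:homotopy}
The complexes $\cS_\infty(F,P)=\Ch\sB(F,P)$, for $F<P$, form an operad over $\cP$.
\begin{enumerate}
\item As a graded operad, $\cS_\infty$ is free on generators $\mu_{F,P}$ of degree $\codim F-1$. Its differential is quadratic, and the augmentation $\cS_\infty\to\cS$ is a quasi-isomorphism. So $\cS_\infty$ is the minimal model of $\cS$, and $\cS$ is Koszul.
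\item The complexes $\Ch\sC(P)$ form an $\cS_\infty$-algebra. As a graded algebra it is free on generators $\tilde e_P$ of degree $\dim P$, and
\[
\partial\tilde e_P=\sum_{F<P}\pm\,\mu_{F,P}\Bigl(\bigotimes_i\tilde e_{F_i}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The compositions are induced by the maps $\varphi_m$ for trees $m$ with at most two levels of nodes. The actions are induced by the $\varphi_m$ for corollas. They are chain maps, and they are associative because substitution of trees is.

Let $\mu_{F,P}$ and $\tilde e_P$ be the greatest faces of $\sB(F,P)$ and $\sC(P)$. The free operad and the free algebra on these generators have bases of trees, with a generator at each node and, for the algebra, at each leaf. By Lemma \ref{lem:product}, these trees correspond exactly to the faces. The facets of $\sB(F,P)$ are the trees with two nodes, and those of $\sC(P)$ are the corollas. This gives the differentials. Finally, each $\sB(F,P)$ is a ball, so the augmentation is a quasi-isomorphism.
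\end{proof}

A $\cD\cP$-algebra has one operation for each tree, compatible with substitution. It is therefore a graded operad over $\cP$ together with an algebra over it. So the freeness in Theorem \ref{th:homotopy} is Theorem \ref{th:free} for $\cD\cP$. As in the construction of J. Baez and J. Dolan \cite{BD}, each family $\cD^{k+1}\cP$ resolves the relations of $\cD^k\cP$.

\section{Convex realizations at all levels}

\subsection{Linear models}

Let $U$ be either $L(P)$ or an interval $[S,P]$ in it. For $G\leq F$, let $G^{(i)}\leq F$ be the face whose $i$-th component is $G|_i$ and whose other components are the whole factors $F_j$.

\begin{definition}\label{def:model}
Vectors $(c_G)_{G\in U}$ in a real vector space are \emph{additive} if
\begin{equation}\label{eq:add}
c_G-c_F=\sum_i\bigl(c_{G^{(i)}}-c_F\bigr)\qquad\text{for all $G\leq F$ in $U$.}
\end{equation}
They are a \emph{model} of $U$ if moreover, for each $F\in U$:
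\begin{enumerate}[(M1)]
\item the subspaces $W_i$ spanned by the vectors $c_{G^{(i)}}-c_F$, for $G\leq F$ in $U$, are linearly independent;
\item there is a linear form $u_F$ such that $u_F(c_G)$, for $G\in U$, is maximal exactly when $G\leq F$.
\end{enumerate}
\end{definition}

For fixed $F$ and $i$, the vectors $c_{G^{(i)}}-c_F$ form a model of $L(F_i)$ or of $[S|_i,F_i]$. Indeed, its conditions are the conditions above at the faces of the form $G^{(i)}$. We call it a \emph{factor model}.

For a function $\delta:\mathbb N\to\R$ with $\delta(0)=0$, and a face $G$ with factors $G_j$, put $w(G)=\sum_j\delta(\dim G_j)$. Then $w(P)=\delta(\dim P)$, and $w(G)=\sum_iw(G|_i)$ for $G\leq F$.

\begin{lemma}\label{lem:heights}
Given finitely many models, there is a function $\delta$ with the following property. For each of the models and each matryoshka $m$ with support in $U$, there is a linear form $y$ such that $y(c_G)+w(G)$, for $G\in U$, is maximal exactly on $V(m)$.
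\end{lemma}

\begin{proof}
Close the collection under taking factor models; it remains finite. We choose $\delta(1),\delta(2),\dots$ successively. Suppose the property holds when $\dim P<k$, and let $\dim P=k\geq1$. The numbers $w(G)$ for $G\neq P$ are already fixed. It suffices to show, for each $m$, that all sufficiently large values of $\delta(k)$ work. For $m=1_P$, take $y=0$.

Let $m=(F;(m_i))$. By induction there is a form $y_i$ for $m_i$ in the $i$-th factor model. By (M1), some form $y'$ restricts to $y_i$ on each $W_i$. Put $g(G)=y'(c_G)+w(G)$ for $G\neq P$. By \eqref{eq:add}, the maximum of $g$ over the faces $G\leq F$ in $U$ is attained exactly on $V(m)\setminus\{P\}$. By (M2), for all $\lambda$ larger than some $\lambda_0$, the maximum of $g(G)+\lambda u_F(c_G)$ over $U\setminus\{P\}$ is attained on the same set. This set contains $F$. Put
\[
\lambda=\frac{\delta(k)+y'(c_P)-g(F)}{u_F(c_F)-u_F(c_P)},\qquad y=y'+\lambda u_F .
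\]
The denominator is positive, and $\lambda$ is chosen so that $P$ and $F$ give the same value of $y(c_G)+w(G)$. For $\delta(k)$ large we have $\lambda>\lambda_0$, and $y$ is as required.
\end{proof}

\begin{definition}
A member $P$ is \emph{centred} if it has a convex realization and vectors $\rho_F$ in the relative interiors of the normal cones $N(F)$, with $\rho_P=0$, such that $(\rho_G)_{G\in[S,P]}$ is a model of $[S,P]$ for every face $S$.
\end{definition}

\begin{lemma}\label{lem:simple}
A member which is a simple polytope is centred.
\end{lemma}

\begin{proof}
Let $a_H$ be an outer normal of the facet $H$, and put $\rho_G=\sum_{H\geq G}a_H$. Fix $S$. The vectors $a_H$ with $H\geq S$ are linearly independent. Let $S\leq G\leq F$. The facets of $P$ containing $G$ but not $F$ correspond to the facets of $F$ containing $G$. Each of these is a facet in one factor $F_i$, and contains $G^{(j)}$ only for $j=i$. This gives \eqref{eq:add} and (M1). For (M2), let $u_F(a_H)$ be $1$ if $H\geq F$, and $0$ for the other $H\geq S$.
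\end{proof}

\subsection{The first level}

\begin{lemma}\label{lem:recognition}
Let $d=\dim P$, and let $\Pi\subset\R^d$ be a bounded set defined by linear inequalities indexed by the proper faces of $P$. Suppose that for each $m\in\sC(P)$ there is a point of $\Pi$ where the tight inequalities are exactly those of $V(m)\setminus\{P\}$. Then the face poset of $\Pi$ is $\sC(P)$, and the face $m$ is cut out by these inequalities.
\end{lemma}

\begin{proof}
Send $m$ to the smallest face of $\Pi$ containing the given point. A face is determined by its tight inequalities, so this is an order embedding. The maximal chains of $\sC(P)$ have $d+1$ elements. Hence $\dim\Pi=d$, and maximal chains go to maximal chains. In both posets, with a least element adjoined, each interval of length two has exactly two middle elements. So the set of maximal chains in the image is closed under flips. It therefore contains all maximal chains of $\Pi$.
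\end{proof}

The facets of $\sC(P)$ are indexed by the proper faces $G$ of $P$. We call a convex realization of $\sC(P)$ \emph{additive} if these facets have outer normals $n_G$ which, with $n_P=0$, satisfy \eqref{eq:add} on $L(P)$. The next proposition starts the induction. In the centred case its inequalities are of the kind used in \cite{AFV}, \cite{GL} and \cite{FGK}.

\begin{proposition}\label{prop:first}
If $P$ is affine or centred, then $\sC(P)$ has an additive realization.
\end{proposition}

\begin{proof}
Let $P\subset\R^d$ have dimension $d\geq1$.

Suppose $P$ is affine, and let $c_G$ be the average of the vertices of $G$. The average for a product is the tuple of the averages, which gives \eqref{eq:add} and (M1). Since $c_G$ lies in the relative interior of $G$, any form exposing $F$ satisfies (M2). Take $\delta$ from Lemma \ref{lem:heights}, and put
\[
\Pi=\{y\in(\R^d)^*\mid y(c_G-c_P)\leq\delta(d)-w(G)\ \text{for all } G<P\}.
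\]
This set is bounded, since $c_P$ is interior to $P$. Every $V(m)$ contains $P$, so the forms given by Lemma \ref{lem:heights} are the points required in Lemma \ref{lem:recognition}. The normals $c_G-c_P$ are additive.

Suppose $P$ is centred. Take one $\delta$ for the models of all the intervals $[S,P]$. Let $h_G$ be the maximum of $\rho_G$ on $P$, and for $\eta>0$ put
\[
\Pi=\{x\in\R^d\mid \rho_G(x)\leq h_G+\eta\,(\delta(d)-w(G))\ \text{for all } G<P\}.
\]
This set is bounded, since the $\rho_G$ include the facet normals of $P$. Let $m$ have support $S$, and let $p$ be in the relative interior of $S$. Lemma \ref{lem:heights} gives $\xi\in\R^d$ such that $\rho_G(\xi)\leq\delta(d)-w(G)$ for $G\geq S$, with equality exactly on $V(m)$.

Consider the point $p+\eta\xi$. For $G\geq S$ we have $\rho_G(p)=h_G$, so the inequality of $G$ holds, and it is tight exactly when $G\in V(m)$. For the other $G$ we have $\rho_G(p)<h_G$, so the inequality is strict when $\eta$ is small. As there are finitely many $m$, Lemma \ref{lem:recognition} applies for small $\eta$. The normals $\rho_G$ are additive: take $S=G$ in the definition of a centred member.
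\end{proof}

\subsection{From one level to the next}

\begin{proposition}\label{prop:next}
If $\sC(P)$ has an additive realization, then $\sC(P)$ is a centred member of $\cD\cP$.
\end{proposition}

\begin{proof}
We first describe the normal cones. Let $\nu$ be a node of $m$, and let $t$ be a truncation, not containing $\nu$, such that $t\cup\{\nu\}$ is a truncation. Put
\[
n_\nu=n_{\supp(t\cup\{\nu\})}-n_{\supp t}.
\]
This does not depend on $t$, by \eqref{eq:add} applied to the support $F$ of the set of strict ancestors of $\nu$. Hence $n_{\supp t}=\sum_{\nu\in t}n_\nu$ for every truncation $t$.

These sums generate the normal cone $N(m)$, whose dimension is $|m|$. So the $n_\nu$ are linearly independent. The relative interior of $N(m)$ consists of the sums $\sum f_\nu n_\nu$ whose coefficients are positive and strictly decrease from each node to its child nodes. If $s\leq m$, then $n_\nu$ is the sum of the $n_\mu$ over the cluster of $\nu$ in $s$.

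Next we choose the vectors. Put $\varepsilon(q)=q\,(q+1)!$. This function is increasing and superadditive, and $\varepsilon(q)>(q+1)\,\varepsilon(q-1)$ for $q\geq1$. For a node $\nu=(Q,R)$ with $\dim Q=q$, put
\[
r_\nu=q-\dim R,\qquad z_\nu=\varepsilon(q)-\sum_j\varepsilon(\dim R_j).
\]
Both numbers add up under contractions, and hence over clusters. We have $1\leq r_\nu\leq q$ and $\varepsilon(q)-\varepsilon(q-1)\leq z_\nu\leq\varepsilon(q)$. Therefore
\begin{equation}\label{eq:z}
z_\nu/r_\nu>\varepsilon(q-1),\qquad z_\nu>(1-1/q)\,\varepsilon(q).
\end{equation}
Define
\[
\rho_m=\sum_{\nu\in m}\frac{z_\nu}{r_\nu}\,n_\nu .
\]
A child node $\mu$ of $\nu$ has $z_\mu/r_\mu\leq\varepsilon(q-1)$. By \eqref{eq:z}, $\rho_m$ lies in the relative interior of $N(m)$. Also $\rho_{1_P}=0$.

It remains to fix $s\in\sC(P)$ and to check that the $\rho_m$ with $m\geq s$ form a model of $[s,1_P]$.

$(1)$ Let $m'=\varphi_m((b_\nu),(m_\ell))$. Then
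\[
\rho_{m'}-\rho_m=\sum_\nu\Bigl(\sum_{\mu\in b_\nu}\frac{z_\mu}{r_\mu}n_\mu-\frac{z_\nu}{r_\nu}n_\nu\Bigr)+\sum_\ell\sum_{\mu\in m_\ell}\frac{z_\mu}{r_\mu}n_\mu .
\]
The vector of a node is not changed by substitutions at other nodes or at leaves, since its cluster is then a single node. So the term of $\nu$, or of $\ell$, is the change in $\rho_m$ when only that substitution is made. This is \eqref{eq:add}.

$(2)$ Suppose moreover that $m'\geq s$. The term of $\nu$ lies in the span of the $n_\mu$ with $\mu$ in the cluster of $\nu$ in $s$. The term of $\ell$ lies in the span of the $n_\mu$ with $\mu$ in the subtree of $s$ substituted at $\ell$. These sets of nodes of $s$ are disjoint, which gives (M1).

$(3)$ For a set $X$ of nodes of $s$, write $r(X)$ and $z(X)$ for the sums over $X$. For a truncation $t$ of $s$, choose a linear form $u_t$ with $u_t(n_\mu)=r_\mu$ for $\mu\in t$, and $u_t(n_\mu)=0$ for the other nodes of $s$. We claim that, for $m'\geq s$,
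\begin{equation}\label{eq:key}
u_t(\rho_{m'})=\sum_\kappa z(\kappa)\,\frac{r(\kappa\cap t)}{r(\kappa)}\ \leq\ z(t),
\end{equation}
where $\kappa$ runs over the clusters of $m'$ in $s$, and that equality holds exactly when $t$ is a union of clusters.

If $\kappa$ is contained in $t$ or disjoint from it, its term equals $z(\kappa\cap t)$. Otherwise $t$ contains the node $\mu=(Q,R)$ of $\kappa$ nearest to the root, but not all of $\kappa$. Let $q=\dim Q$. Then $z(\kappa)\leq\varepsilon(q)$ and $r(\kappa\cap t)<r(\kappa)\leq q$. By \eqref{eq:z},
\[
z(\kappa)\,\frac{r(\kappa\cap t)}{r(\kappa)}\leq(1-1/q)\,\varepsilon(q)<z_\mu\leq z(\kappa\cap t).
\]
Finally, a node of $t$ lying in no cluster contributes a positive amount to $z(t)$ and nothing to the sum. This proves the claim.

Thus equality holds in \eqref{eq:key} exactly when $\supp t\in V(m')$. For $m\geq s$, let $u_m$ be the sum of the $u_t$ over the truncations $t$ of $s$ with support in $V(m)$. Then $u_m(\rho_{m'})$ is maximal exactly when $V(m)\subseteq V(m')$, that is, when $m'\leq m$. This is (M2).
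\end{proof}

\begin{theorem}\label{th:tower}
Suppose that each member of $\cP$ is a simple polytope or is affine. Then, for every $k\geq0$, all members of $\cD^k\cP$ are polytopal. Thus at every level the free algebra of Theorem \ref{th:free}, and the minimal model and free algebra of Theorem \ref{th:homotopy}, are the cellular chains of convex polytopes.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:simple}, every member of $\cP$ is affine or centred. It suffices to show that this property implies that every member of $\cD\cP$ is centred.

For $\sC(P)$ this follows from Propositions \ref{prop:first} and \ref{prop:next}. The cell $\sB(F,P)$ is a face of $\sC(P)$, so it is a polytope, of dimension $\codim F-1$. Each of its vertices is a tree with $\codim F$ nodes. Such a tree admits $\codim F-1$ contractions, so the vertex lies on at most that many edges. Hence $\sB(F,P)$ is simple, and it is centred by Lemma \ref{lem:simple}.
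\end{proof}

\begin{corollary}
All iterated cosmohedra of graph associahedra, nestohedra, acyclonestohedra and connected generalized permutahedra are convex polytopes. The same holds for every simple polytope with any of the factorizations of Definition \ref{def:family}, and for every convex polytope with the affine factorization of its faces.
\end{corollary}

\section{A cosmohedron which is not a polytope}

\subsection{Dimension at most three}

\begin{proposition}\label{prop:three}
If the members of $\cP$ are polytopes of dimension at most three, then so are the members of $\cD^k\cP$, for all $k$.
\end{proposition}

\begin{proof}
It suffices to show that $\sC(P)$ is polytopal, since the $\sB(F,P)$ are among its faces. In dimension at most two, $P$ is simple. Let $\dim P=3$. The sphere $\partial\Sigma(P)$ from the proof of Proposition \ref{prop:cell} is obtained from $\partial P$ by halving each edge and subdividing each facet. A facet with two one-dimensional factors is cut into four quadrilaterals, and the other facets are subdivided barycentrically.

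Each piece meets an edge of $P$ in a half-edge, a vertex or not at all. So two faces of $\partial\Sigma(P)$ meet in a common face or not at all. By Steinitz's theorem (see \cite[Lecture 4]{Zi}), such a decomposition of the $2$-sphere is the boundary of a polytope. Its polar realizes $\sC(P)$.
\end{proof}

\subsection{A twisted ring of prisms}

The following example is built on the five-vertex M\"obius band in the $4$-simplex. The idea of a one-sided band of quadrilaterals in a $4$-polytope is known from cubical polytopes \cite{SZ}.

\begin{theorem}\label{th:counter}
In the family of Example \ref{ex:families}(4), for every $d\geq4$ there is a polytope $P$ of dimension $d$ such that $\sC(P)$ is not polytopal.
\end{theorem}

\begin{proof}
Let $\Theta$ be the simplex $\{x\in\R^5\mid x\geq0,\ \sum x_j=3\}$, with vertices $E_j$ indexed modulo $5$. Let $I_j$ be the middle third of the edge $E_jE_{j+1}$. In the facet $\Theta_j=\conv(E_j,\dots,E_{j+3})$ consider the tetrahedron with vertices
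\[
\tfrac34E_j+\tfrac14E_{j+1},\qquad E_{j+1},\qquad E_{j+2},\qquad \tfrac14E_{j+2}+\tfrac34E_{j+3}.
\]
The function $h_j=x_j+x_{j+2}$ takes the values $\frac94,0,3,\frac34$ at these vertices. So the slab $1\leq h_j\leq2$ cuts from the tetrahedron a combinatorial prism over a quadrilateral, with bases $h_j=1$ and $h_j=2$. Its lateral edges are, in cyclic order, $I_j$, $I_{j+1}$, $I_{j+2}$ and a fourth edge lying in the relative interior of $\Theta_j$. Truncate the fourth edge slightly. We get a pentagonal prism $Z_j$, whose four new vertices lie in the relative interior of $\Theta_j$.

Let $P_4$ be the convex hull of the five prisms. The vertices of the prisms which lie in $\Theta_j$ are exactly those of $Z_j$. So $Z_j$ is a facet of $P_4$. The prisms $Z_j$ and $Z_{j+1}$ share the lateral quadrilateral $R_j=\conv(I_{j+1}\cup I_{j+2})$, and $h_j+h_{j+1}=3$ on $R_j$. Let $P$ be the $(d-4)$-fold pyramid over $P_4$. Each $Z_j$ is a proper face of $P$, whose factors are a pentagon and a segment.

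Suppose that $\sC(P)$ is polytopal, and let $K$ be the polar polytope. Its boundary is isomorphic to $\partial\Sigma(P)$, so it has a vertex $[G]$ for each proper face $G$ of $P$. Fix $j$ and $b\in\{1,2\}$. For a face $G$ of $Z_j$ meeting both bases, let $\ell(G)$ be the projective line through $[G]$ and $[G\cap\{h_j=b\}]$.

Let $I$ be a lateral edge of a lateral quadrilateral $R$ of $Z_j$. Take the matryoshka with root $(P,Z_j)$ which chooses the flag given by $R$ and $I$ in the pentagon, and the endpoint $b$ in the segment. Its face of $K$ is a triangular prism, whose lateral edges lie on $\ell(Z_j)$, $\ell(R)$ and $\ell(I)$. These three lines are pairwise coplanar and do not lie in one plane, so they are concurrent. Going around the pentagon, we find that all the lines $\ell(G)$ meet $\ell(Z_j)$ at the same point $p(j,b)$.

The point $p(j,b)$ is the intersection of $\ell(R_j)$ and $\ell(I_{j+1})$. Since $h_j+h_{j+1}=3$ on $R_j$, the same two lines determine $p(j+1,3-b)$. So $p(j,b)=p(j+1,3-b)$, and five steps give $p(0,1)=p(0,2)$.

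This point lies on both lines joining $[I_1]$ to the vertices of $K$ labelled by the endpoints of $I_1$. No three vertices of $K$ are collinear, so the two lines are distinct and the point is $[I_1]$. But it also lies on the line through $[R_0]$ and $[R_0\cap\{h_0=1\}]$. This gives three collinear vertices of $K$, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{th:tower}, the same polytopes $P$ have polytopal cosmohedra at all levels when their faces are factored affinely. Propositions \ref{prop:first} and \ref{prop:next} show that all the $\sC^k(P)$ are polytopal as soon as $\sC(P)$ has an additive realization. We do not know whether an arbitrary convex realization of $\sC(P)$ is enough.
\end{remark}

\end{document}
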